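\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,tikz,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\newtheorem*{thmD}{Theorem~D}
\newtheorem*{corE}{Corollary~E}
\def\irr#1{\mathrm{Irr}(#1)}
\def\cent#1#2{\mathrm{C}_{#1}(#2)}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Prescribing graphs of diameter three]{Prescribing the shape of a character degree graph of diameter three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 20C15; secondary 11N36}
\keywords{character degree graph, solvable groups, sieve methods.}

\begin{abstract}
When the character degree graph of a finite solvable group has diameter three, its vertices fall into four cliques $\alpha,\beta,\gamma,\delta$, arranged along a path. Dolfi, Hafezieh and Spiga gave examples with $|\alpha|$ prescribed, $|\beta|=1$ and $|\delta|$ large. We prescribe the whole graph: $|\alpha|$, $|\beta|$ and $|\delta|$ are arbitrary, and $|\gamma|$ is any integer above an explicit bound. For graphs with a cut-vertex, the bound depends on $|\alpha|$ alone. Under Schinzel's Hypothesis~H, we determine all the graphs with a cut-vertex that occur.
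\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{character degree graph} $\Delta(G)$ of a finite group $G$ has as vertices the primes dividing the degree of some irreducible complex character of $G$. Two of them are joined when their product divides such a degree. For solvable $G$, P\'alfy~\cite{palfy} showed that any three vertices span an edge, so a connected $\Delta(G)$ has diameter at most three. The first group attaining this bound was found by Lewis~\cite{lewis}. This paper is concerned with the question of which graphs of diameter three arise from solvable groups.

Let $G$ be solvable and let $\Delta=\Delta(G)$ have diameter three. By~\cite{CDPS,sass}, $G$ has a non-abelian normal Sylow $p$-subgroup for a unique prime $p$, and the vertex set is the disjoint union of two cliques $\pi_0$ and $\pi_1$, with $p\in\pi_1$. The graph determines this partition. As in~\cite{DHS}, let $\beta_\Delta$ consist of the vertices of $\pi_0$ with a neighbour in $\pi_1$, let $\gamma_\Delta$ consist of the vertices of $\pi_1$ with a neighbour in $\pi_0$, and put $\alpha_\Delta=\pi_0\setminus\beta_\Delta$ and $\delta_\Delta=\pi_1\setminus\gamma_\Delta$. We say that $\Delta$ has \emph{type} $(a,b,c,d)$ if
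$$|\alpha_\Delta|=a,\qquad|\beta_\Delta|=b,\qquad|\gamma_\Delta|=c,\qquad|\delta_\Delta|=d$$
and $\beta_\Delta\cup\gamma_\Delta$ is a clique; the last condition is automatic when $b=1$. The type determines $\Delta$ up to isomorphism, see Figure~\ref{fig}.

\begin{figure}[!ht]
\begin{tikzpicture}[blob/.style={circle,draw,minimum size=1cm}]
\node[blob,label=below:$\alpha_\Delta$] (A) at (0,0) {$K_a$};
\node[blob,label=below:$\beta_\Delta$] (B) at (2,0) {$K_b$};
\node[blob,label=below:$\gamma_\Delta$] (C) at (4,0) {$K_c$};
\node[blob,label=below:$\delta_\Delta$] (D) at (6,0) {$K_d$};
\draw[very thick] (A)--(B)--(C)--(D);
\end{tikzpicture}
\caption{Type $(a,b,c,d)$. Consecutive cliques are completely joined.}\label{fig}
\end{figure}

Lewis' graph has type $(1,1,3,1)$. Dugan~\cite{dugan} generalized his construction, and her groups are used in~\cite{LMS,LS} to realize particular graphs with seven and eight vertices. Dolfi, Hafezieh and Spiga~\cite[Theorem~A]{DHS} produced groups with $|\alpha_\Delta|$ prescribed, $\beta_\Delta=\{3\}$ and $|\delta_\Delta|$ as large as desired. They also proved~\cite[Theorem~B]{DHS} that always
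\begin{equation}\label{eq:DHS}
|\gamma_\Delta|\ge 2^{|\beta_\Delta|}\bigl(2^{|\alpha_\Delta|}-1\bigr)+1.
\end{equation}
In their examples $|\gamma_\Delta|$ and $|\delta_\Delta|$ count the prime divisors of cyclotomic values whose factorizations are not known, so the graph obtained cannot be specified in advance. Our first result specifies it completely. Throughout, $N_k$ is the product of the first $k$ odd primes.

\begin{thmA}
Let $a,b,d$ be positive integers and let $k=a+\max\{b,\,1+\lceil\log_2d\rceil\}$. For every integer $c\ge 7N_k$, there is a solvable group $G$ such that $\Delta(G)$ has diameter three and type $(a,b,c,d)$. Moreover, $G$ can be taken of odd order, with non-abelian Sylow subgroup of class $3$.
\end{thmA}

So, for each $(a,b,d)$, only finitely many values of $c$ are missed. The graph $\Delta$ has a cut-vertex exactly when $|\beta_\Delta|=1$ (see the proof of Corollary~E). In this case we can remove the dependence on $d$, in agreement with~\eqref{eq:DHS}.

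\begin{thmB}
Let $a$ be a positive integer and let $k=a+7+\lceil\log_2a\rceil$. For all integers $c\ge 7N_k$ and $d\ge1$, there is a solvable group $G$ of odd order such that $\Delta(G)$ has diameter three and type $(a,1,c,d)$.
\end{thmB}

These theorems answer Questions~1.1--1.4 of~\cite{DHS}. The set $\beta_\Delta$ can have more than one vertex, and its size is not bounded in terms of the nilpotency class. The ratio $|\alpha_\Delta|/|\pi_0|$ can tend to $0$ rather than $1$, and the ratio $|\delta_\Delta|/|\pi_1|$ can tend to $1$ rather than $0$.

We can also choose the primes themselves. For an odd prime $r$, let $o(r)$ be the multiplicative order of $-2$ modulo $r$.

\begin{thmC}
Let $\alpha,\beta,\delta$ be pairwise disjoint non-empty finite sets of odd primes, and put
$$n_1=\mathrm{lcm}\bigl(\beta\cup\{o(r)\mid r\in\delta\}\bigr)\cdot\prod_{s\in\alpha}s.$$
Assume that $s-1\nmid n_1$ for all $s\in\alpha\cup\beta$. Then there is a constant $c_0$ with the following property. For every finite set of primes $\sigma$ disjoint from $\alpha\cup\beta\cup\delta$ and every integer $c\ge c_0+|\sigma|$, some solvable group has a degree graph $\Delta$ of diameter three with
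$$\alpha_\Delta=\alpha,\qquad\beta_\Delta=\beta,\qquad\delta_\Delta=\delta,\qquad\gamma_\Delta\supseteq\sigma,\qquad|\gamma_\Delta|=c.$$

In particular, a pair of disjoint non-empty finite sets of primes occurs as $(\alpha_\Delta,\beta_\Delta)$ if and only if neither contains $2$, and every non-empty finite set of odd primes occurs as $\delta_\Delta$.
\end{thmC}

One would like to lower the bound of Theorem~B to the one in~\eqref{eq:DHS}. We achieve this only conditionally; the obstacle is described at the end of the paper.

\begin{thmD}
Assume Schinzel's Hypothesis~H.
\begin{description}
\item[(a)] For positive integers $a,c,d$, the type $(a,1,c,d)$ occurs for a solvable group if and only if $c\ge2^{a+1}-1$.
\item[(b)] Theorem~A holds with $2^k$ in place of $7N_k$.
\end{description}
\end{thmD}

Unconditionally, Theorem~B gives the number of these graphs up to a factor $O(\log\log v)$.

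\begin{corE}
Let $\mathcal N(v)$ be the number of isomorphism classes of degree graphs of solvable groups having $v$ vertices, diameter three and a cut-vertex. Then, as $v\to\infty$,
$$(1-o(1))\frac{v\log v}{\log\log v}\le\mathcal N(v)\le v\log_2v.$$
\end{corE}

The proofs use two families of groups, built in Section~\ref{sec:construction}. The second comes from the skew polynomial rings of Isaacs~\cite{isaacs1}, as do the groups in~\cite{lewis,dugan,DHS}, but we need it in class $9$ as well as in class $3$. In the first, a cyclic group acts on three layers with exponents $1$, $p+1$ and $2p+1$, a pattern familiar from the Sylow $3$-subgroups of the small Ree groups. In both families some vertices are forced and others are optional. In Section~\ref{sec:arithmetic} a sieve bounds the number of forced vertices, independently of how many optional ones have been made available by congruences on $p$. We then add optional vertices until the required size is reached.

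\section{Preliminaries}\label{sec:prelim}

We write $\pi(n)$ for the set of prime divisors of $n$, and $\pi(X)=\pi(|X|)$ for a finite group $X$. The $e$-th cyclotomic polynomial is $\Phi_e$, Euler's function is $\varphi$, and $\tau(n)$ is the number of divisors of $n$.

\begin{lemma}\label{coprime}
Let the solvable group $A$ act on a group $P$ of coprime order.
\begin{description}
\item[(a)] The non-principal irreducible characters and the non-trivial conjugacy classes of $P$ form isomorphic $A$-sets.
\item[(b)] The irreducible character degrees of $P\rtimes A$ are the numbers $\psi(1)|A:T|\lambda(1)$, where $\psi\in\irr P$, $T$ is the stabilizer of $\psi$ in $A$, and $\lambda\in\irr T$.
\end{description}
\end{lemma}
\begin{proof}
Part (a) is \cite[Theorem~13.24]{isaacs}, with one fixed point removed on each side. By \cite[Corollary~8.16]{isaacs}, $\psi$ extends to $PT$. So (b) follows from Gallagher's theorem and the Clifford correspondence.
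\end{proof}

We define our $p$-groups through the Lazard correspondence~\cite[Chapters~9 and~10]{khukhro}. Let $L$ be a finite nilpotent Lie algebra over $\mathbb F_p$ of class less than $p$. The Baker--Campbell--Hausdorff formula turns the set $L$ into a $p$-group $P$ of the same class. Automorphisms of $L$ are automorphisms of $P$, the group $P/P'$ is the additive group of $L/[L,L]$, and
\begin{equation}\label{eq:conj}
y^{-1}gy=g+[g,y]+\tfrac1{2!}[[g,y],y]+\cdots\qquad(g,y\in L).
\end{equation}

\begin{lemma}\label{zsig}
For every integer $e\ge4$ there is an odd prime $r$ with $o(r)=e$. Every such prime exceeds $e$.
\end{lemma}
\begin{proof}
By Zsigmondy's theorem, every positive integer other than $1$ and $6$ is the order of $2$ modulo some odd prime. Take this order to be $2e$, $e/2$ or $e$, according as $e$ is odd, $e\equiv2\pmod4$ or $4\mid e$. Then $o(r)=e$, and so $e\mid r-1$.
\end{proof}

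\begin{lemma}\label{span}
Let $F$ be the field of order $p^n$ and let $1\le j<n-1$. The elements $uv^p-u^{p^j}v$, with $u,v\in F$, span $F$ over $\mathbb F_p$.
\end{lemma}
\begin{proof}
Let $\zeta\in F$ satisfy $\mathrm{Tr}(\zeta uv^p)=\mathrm{Tr}(\zeta u^{p^j}v)$ for all $u,v$. The right side equals $\mathrm{Tr}(\zeta^pu^{p^{j+1}}v^p)$, so $\zeta u=\zeta^pu^{p^{j+1}}$ for all $u\in F$. As $p^{j+1}<|F|$, this forces $\zeta=0$.
\end{proof}

\section{Two constructions}\label{sec:construction}

Let $p$ be a prime, let $n$ be a positive integer, and let $h>1$ be a divisor of $n$ with
\begin{equation}\label{eq:cond}
\gcd\bigl(h,\,p(p^n-1)\bigr)=1.
\end{equation}
In particular, $h$ is odd. Let $F$ be the field of order $p^n$, let $H$ be the subgroup of order $h$ of $\mathrm{Gal}(F/\mathbb F_p)$, and let $K$ be its fixed field, of order $q=p^{n/h}$. Since $p\nmid h$, the additive group of $F$ is $K\oplus[F,H]$.

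Let $E\le F^\times$ have order $(q^h-1)/(q-1)$. This number is congruent to $h$ modulo $q-1$, so $F^\times=E\times K^\times$, with factors of coprime orders. Hence $H$ acts faithfully on $E$. As $\gcd(p^i-1,p^n-1)=p^{\gcd(i,n)}-1$, we also have
\begin{equation}\label{eq:gcd}
\gcd(p^i-1,|E|)=1\quad\text{whenever }\gcd(i,n)\text{ divides }n/h.
\end{equation}
Fix \emph{any} subgroup $Y$ of $K^\times$, and put $X=E\times Y$ and $A=X\rtimes H$. The primes in $\pi(Y)$ will be the optional vertices.

Let $L=M_1\oplus\dots\oplus M_\nu$ be a graded Lie algebra over $\mathbb F_p$, where $3\le\nu<p$ and each $M_i=F\eps_i$ is a copy of $F$. We call $L$ \emph{admissible}, with positive integer \emph{weights} $w_1=1,w_2,\dots,w_\nu$, if the following hold.
\begin{description}
\item[(L1)] For $x\in X$ and $\phi\in H$, the maps $u\eps_i\mapsto x^{w_i}u\eps_i$ and $u\eps_i\mapsto u^\phi\eps_i$ define automorphisms of $L$. Also, $\gcd(w_i,|E|)=1$ for $i<\nu$.
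\item[(L2)] If $u\in K^\times$, $v\in F$, $i+j\le\nu$ and $[u\eps_i,v\eps_j]=0$, then $v\in K$.
\item[(L3)] $[M_1,M_i]=M_{i+1}$ for $1\le i<\nu$.
\end{description}
The group $P$ corresponding to $L$ then has class $\nu$, and $A$ acts on it. We set
$$G=P\rtimes A,\qquad D=\{x\in X\mid x^{w_\nu}=1\},\qquad C=\cent HD.$$
The group $G$ is solvable, and its Sylow subgroups other than $P$ are cyclic.

\begin{proposition}\label{graph}
Let $L$ be admissible and put
$$\beta=\pi(H/C),\qquad\alpha=\pi(H)\setminus\beta,\qquad\gamma=\{p\}\cup\pi(X/D),\qquad\delta=\pi(X)\setminus\gamma.$$
Assume that $\alpha,\beta,\delta$ are non-empty. Then $\Delta=\Delta(G)$ has diameter three, $\beta\cup\gamma$ is a clique, and $(\alpha_\Delta,\beta_\Delta,\gamma_\Delta,\delta_\Delta)=(\alpha,\beta,\gamma,\delta)$.
\end{proposition}

\begin{proof}
We first find the stabilizer $T$ in $A$ of the class of a non-zero element $g\in L$. Let $u\eps_i$ be the non-zero component of $g$ of least degree. By~\eqref{eq:conj}, it depends only on the class.

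\smallskip
{\bf (I)} Suppose $i<\nu$. Since $E^{w_i}=E$, after replacing $g$ by an $E$-conjugate we may assume $u\in K^\times$. For $j\le\nu-i$, the map $M_j\to M_{i+j}$ given by bracketing with $u\eps_i$ commutes with $H$. By (L2) it maps $[F,H]\eps_j$ injectively, hence bijectively, to $[F,H]\eps_{i+j}$. Conjugating $g$ by $v\eps_j$ adds $[u\eps_i,v\eps_j]$ to its component of degree $i+j$ and does not change the lower components. Doing this for $j=1,\dots,\nu-i$ in turn, we reach a conjugate of $g$ with all coordinates in $K$. So $H\le T$.

Every $x\in T\cap X$ satisfies $x^{w_i}=1$, and so lies in $Y$. Therefore $T=(T\cap X)\times H$ is abelian, and $T\cap X=1$ if $i=1$.

\smallskip
{\bf (II)} Suppose $i=\nu$, and write $w=w_\nu$. Now $g$ is central and $T\cap X=D$. The group $TX\cap H$ is the stabilizer in $H$ of the coset $uX^w$ in
$$F^\times/X^w=E/E^w\times K^\times/Y^w.$$
The elements of $H$ act as power maps, and the cyclic groups $E/E^w$ and $D\cap E$ have the same order. Also, $D=(D\cap E)\times(D\cap Y)$ and $H$ centralizes $K^\times$. Hence $C$ is the kernel of the action of $H$ on $E/E^w$. It follows that $CX\le TX$, with equality when $u$ generates $E$.

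The normal subgroup $T_0=T\cap CX$ of $T$ centralizes $D$, and $T_0/D\cong C$ is cyclic. So $T_0$ is abelian. By It\^o's theorem, for every $\lambda\in\irr T$ the number $|A:T|\lambda(1)$ divides
$$|A:T_0|=|X:D|\,|H:C|.$$
It equals this number when $u$ generates $E$, for then $T=T_0$.

\smallskip
We now apply Lemma~\ref{coprime}. The degrees of $G/P\cong A$ divide $h$. One of them equals $h$, because a faithful linear character of $X$ induces irreducibly to $A$. Thus $\alpha\cup\beta$ is a clique.

A character $\psi\ne1_P$ with stabilizer as in (I) yields only the degree $\psi(1)|X:T\cap X|$, whose prime divisors lie in $\gamma\cup\delta$. One with stabilizer as in (II) yields divisors of $\psi(1)|X:D||H:C|$, whose prime divisors lie in $\beta\cup\gamma$.

For some $\psi$ of the second kind, the degree $\psi(1)|X:D||H:C|$ itself occurs. This $\psi$ is fixed by $D$, and $D\neq1$ as $\beta\ne\emptyset$. Since $X$ acts fixed-point-freely on $P/P'\cong M_1$, the character $\psi$ is non-linear. Thus $\beta\cup\gamma$ is a clique.

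It remains to see that $\gamma\cup\delta$ is a clique. For $u\ne0$ we have $[u\eps_1,M_1]\ne M_2$, because $[u\eps_1,u\eps_1]=0$ and $|M_1|=|M_2|$. By~\eqref{eq:conj}, the coset $u\eps_1+[L,L]$ therefore contains at least two classes. So at least $2(p^n-1)$ classes, and as many irreducible characters of $P$, have trivial stabilizer in $X$. Only $p^n$ characters of $P$ are linear, and hence $p|X|$ divides some degree of $G$.
\end{proof}

Our first family has class $3$.

\begin{lemma}\label{first}
Let $p\ge5$ and $\nu=3$. The rules
$$[u\eps_1,v\eps_1]=(uv^p-u^pv)\eps_2,\qquad[u\eps_2,v\eps_1]=-[v\eps_1,u\eps_2]=uv^p\eps_3$$
define an admissible Lie algebra with weights $1$, $p+1$, $2p+1$.
\end{lemma}
\begin{proof}
The bracket is alternating, and the Jacobi identity needs checking only on $M_1$. There it reads
$$(uv^p-u^pv)y^p+(vy^p-v^py)u^p+(yu^p-y^pu)v^p=0,$$
which is true. The maps in (L1) preserve both rules. As $h$ is odd, \eqref{eq:gcd} applies with $i=2$ and gives $\gcd(p+1,|E|)=1$. In (L2) we get $v\in\mathbb F_pu$ if $i=j=1$, and $v=0$ otherwise. Finally, (L3) is clear for $i=2$ and follows from Lemma~\ref{span} for $i=1$.
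\end{proof}

For instance, take $p=827$, $n=h=165$ and $Y=1$. Condition~\eqref{eq:cond} holds, since $p\equiv2\pmod{165}$. Here $2p+1=5\cdot331$, $o(331)=15$ and $p^{15}\equiv1+24\cdot331\pmod{331^2}$. So $D$ is the Sylow $331$-subgroup of $X$, and we obtain $\alpha_\Delta=\{11\}$, $\beta_\Delta=\{3,5\}$ and $\delta_\Delta=\{331\}$.

For the second family, take the radical of the skew polynomial ring over $F$ with $tu=u^pt$ and $t^{\nu+1}=0$. Its commutator is
\begin{equation}\label{eq:skew}
[u\eps_i,v\eps_j]=(uv^{p^i}-u^{p^j}v)\eps_{i+j},
\end{equation}
where $\eps_i=t^i$.

\begin{lemma}\label{second}
Let $\nu\in\{3,9\}$, and let $m>1$ be a squarefree integer whose prime divisors exceed $\nu$. Let $n=\nu m$ and $h=3m$, so that $q=p^{\nu/3}$, and let $p>\nu$ satisfy~\eqref{eq:cond}. Then~\eqref{eq:skew} defines an admissible Lie algebra with weights $w_i=(p^i-1)/(p-1)$. The numbers
\begin{equation}\label{eq:four}
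p-1,\qquad\frac{q-1}{p-1},\qquad\Phi_\nu(p),\qquad\frac{p^n-1}{p^\nu-1}
\end{equation}
are pairwise coprime. Write $Y=Y_1\times Y_2$, where $|Y_1|$ divides the first of them and $|Y_2|$ divides the second. Then $\Delta=\Delta(G)$ has diameter three, with $\alpha_\Delta=\pi(m)$, $\beta_\Delta=\{3\}$,
$$\gamma_\Delta=\{p\}\cup\pi\Bigl(\frac{p^n-1}{p^\nu-1}\Bigr)\cup\pi(Y_1)\qquad\text{and}\qquad\delta_\Delta=\pi(\Phi_\nu(p))\cup\pi(Y_2).$$
\end{lemma}
\begin{proof}
For $i<\nu$, $\gcd(i,n)$ divides $\nu/3=n/h$, so $\gcd(p^i-1,|E|)=1$ by~\eqref{eq:gcd}. Together with $w_i+p^iw_j=w_{i+j}$, this gives (L1). In (L2), if $v\ne0$ then $v^{p^i-1}=u^{p^j-1}\in K^\times$, so the $E$-component of $v$ is trivial. Lemma~\ref{span} gives (L3).

If $i\mid j\mid n$, the greatest common divisor of $p^i-1$ and $(p^j-1)/(p^i-1)$ divides $j/i$. It is therefore $1$, by~\eqref{eq:cond} and $\pi(n)=\pi(h)$. This proves the coprimality.

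Now $w_\nu$ is the product of the two middle numbers in~\eqref{eq:four}, and $|E|$ is the product of the last two. Hence $|D|=\Phi_\nu(p)|Y_2|$. So $D$ lies in the subfield of order $p^\nu$, but not in $K$. That subfield has degree $3$ over $K$, whence $|C|=m$. Proposition~\ref{graph} completes the proof.
\end{proof}

\section{Arithmetic considerations}\label{sec:arithmetic}

We use the fundamental lemma of the sieve in the following form~\cite[Lemma~6.8 and Theorem~6.9]{FI}. Let $\mathcal A$ be a finite sequence of integers and let $\mathcal P$ be a set of primes. For each squarefree product $j$ of primes in $\mathcal P$, write the number of terms divisible by $j$ as $g(j)\mathcal X+r_j$, where $g$ is multiplicative and $0\le g(\ell)<1$ for $\ell\in\mathcal P$. Suppose that, for some $\kappa>0$ and $K_0>1$,
\begin{equation}\label{eq:dim}
\prod_{\ell\in\mathcal P,\ w\le\ell<z}(1-g(\ell))^{-1}\le K_0\Bigl(\frac{\log z}{\log w}\Bigr)^\kappa\qquad(2\le w<z).
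\end{equation}
Let $z\ge2$. Let $S$ count the terms with no prime divisor in $\mathcal P$ below $z$, and let $V$ be the product of $1-g(\ell)$ over these primes. Then, for $\xi\ge9\kappa+1$,
\begin{equation}\label{eq:FL}
|S-\mathcal XV|\le\exp(9\kappa-\xi)K_0^{10}\,\mathcal XV+\sum_{j\le z^\xi}|r_j|,
\end{equation}
where $j$ runs over the squarefree products of primes in $\mathcal P$ below $z$.

For positive integers $W$ and $M$, let $\omega_W(M)$ be the number of primes dividing $M$ but not $W$. Put
$$f_n(t)=\frac{t^n-1}{t-1},\qquad B(n)=4n+3(\tau(n)-1)\log(12\tau(n)).$$
The next lemma is a weighted sieve of a standard kind, compare~\cite[Chapter~10]{HR}. What matters for us is that its bounds do not depend on $W$.

\begin{lemma}\label{sieve}
For every $n>1$ there is a number $z_0>n+1$ with the following property. Let $W$ be divisible by all primes up to $z_0$, let $u$ be coprime to $W$, and let $e_0>1$ divide $n$. Then infinitely many primes $p\equiv u\pmod W$ satisfy
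$$\omega_W(f_n(p))\le B(n)-4\qquad\text{and}\qquad\omega_W(\Phi_{e_0}(p))\le4\varphi(e_0)+3\log(12\tau(n)).$$
\end{lemma}

\begin{proof}
Put $\kappa=\tau(n)-1$ and $\Lambda=\log(12\tau(n))$. Let $e$ run over the $\kappa$ divisors of $n$ greater than $1$. For a prime $\ell>n+1$, the roots of $\Phi_e$ modulo $\ell$ are the residues of order $e$. They make up a proportion $g_e(\ell)$ of the non-zero residues, where $g_e(\ell)=\varphi(e)/(\ell-1)$ if $\ell\equiv1\pmod e$, and $g_e(\ell)=0$ otherwise. The corresponding proportion for $f_n$ is $g(\ell)=\sum_eg_e(\ell)<1$. By Mertens' theorem for arithmetic progressions,
\begin{equation}\label{eq:mertens}
\sum_{w\le\ell<z}g_e(\ell)=\log\frac{\log z}{\log w}+o(1)\qquad(w\to\infty),
\end{equation}
uniformly in $z>w$. Since $-\log(1-g(\ell))=g(\ell)+O_n(\ell^{-2})$, we can choose $z_0$, depending only on $n$, such that~\eqref{eq:dim} holds with $K_0=1.01$ for every set $\mathcal P$ of primes exceeding $z_0$. Let $\mathcal P$ be the set of primes not dividing $W$.

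Keep $W$ and $u$ fixed and let $x\to\infty$. Put
$$\xi=9\kappa+3,\qquad z=x^{1/(5\xi)},\qquad y=x^{1/4},\qquad\mathcal X=\frac1{\varphi(W)}\int_x^{2x}\frac{dt}{\log t}.$$
Then $\exp(9\kappa-\xi)K_0^{10}<0.06$ and $V\gg(\log x)^{-\kappa}$. Let $\mathcal S$ be the set of primes $p\equiv u\pmod W$ in $(x,2x]$ such that $f_n(p)$ has no prime divisor in $\mathcal P$ below $z$.

Apply~\eqref{eq:FL} to the values $f_n(p)$, where $p\equiv u\pmod W$ and $x<p\le2x$. For each prime $\ell\in[z,y)$, apply it also to the subsequence with $\ell\mid\Phi_e(p)$, now with $g_e(\ell)\mathcal X$ in place of $\mathcal X$. Each remainder involves at most $n^{|\pi(J)|}$ reduced residue classes modulo $JW$, where $J=j$ or $J=j\ell$ is squarefree and $J\le x^{9/20}$. Moreover, $J$ determines $j$ and $\ell$. By the Bombieri--Vinogradov theorem, in the weighted form of~\cite[Lemma~3.5]{HR}, the sum of all these remainders is $O(x(\log x)^{-\kappa-2})=o(\mathcal XV)$.

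Let $\rho_e(p)$ be the number of prime divisors of $\Phi_e(p)$ in $[z,y)$. Using~\eqref{eq:mertens}, we obtain
$$|\mathcal S|\ge(0.94+o(1))\mathcal XV,\qquad\sum_{p\in\mathcal S}\rho_e(p)\le\Bigl(1.06\log\frac{5\xi}4+o(1)\Bigr)\mathcal XV.$$
As $5\xi/4<12\tau(n)$, for large $x$ the mean of each $\rho_e$ on $\mathcal S$ is less than $3\Lambda/2$. So some $p\in\mathcal S$ satisfies
$$\rho_{e_0}(p)+\frac1\kappa\sum_e\rho_e(p)<3\Lambda.$$
Finally, for large $x$ we have $f_n(p)<y^{4(n-1)+1}$ and $\Phi_{e_0}(p)<y^{4\varphi(e_0)+1}$. These numbers thus have at most $4(n-1)$ and $4\varphi(e_0)$ prime divisors, respectively, that are at least $y$. Adding the two ranges gives both bounds.
\end{proof}

We record that
\begin{equation}\label{eq:seven}
B(N_k)\le7N_k\qquad(k\ge2).
\end{equation}
Indeed, this says that $(2^k-1)\log(12\cdot2^k)\le N_k$, which holds for $k=2$. Passing from $k$ to $k+1$ multiplies the left side by less than $3$ and the right side by at least $7$.

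Hypothesis~H~\cite{SS} is the following conjecture. Take finitely many polynomials in $\mathbb Z[t]$, irreducible over $\mathbb Q$ and with positive leading coefficients, such that no prime divides all values of their product. Then they are simultaneously prime at infinitely many positive integers.

\begin{lemma}\label{schinzel}
Assume Hypothesis~H, and let $n,W,u$ be as in Lemma~\ref{sieve}. Then infinitely many primes $p\equiv u\pmod W$ satisfy $\omega_W(\Phi_e(p))=1$ for all divisors $e>1$ of $n$.
\end{lemma}
\begin{proof}
We may assume $u>1$. Let $k_e$ be the largest divisor of $\Phi_e(u)$ with $\pi(k_e)\subseteq\pi(W)$, and let $W'=W\prod_ek_e$. The polynomials $u+W't$ and $\Phi_e(u+W't)/k_e$ are irreducible, have integer coefficients, and take values coprime to $W$. Their product has degree $n$. A prime not dividing $W$ exceeds $n$ and does not divide the leading coefficient, so it cannot divide all values of the product. Hence Hypothesis~H applies.
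\end{proof}

\section{Main results}\label{sec:main}

Theorems~A and~C both come from the first family, through the following statement.

\begin{proposition}\label{main}
Let $\alpha,\beta,\delta$ be pairwise disjoint non-empty finite sets of odd primes. Let $m\ge\max(\alpha\cup\beta)$ be divisible by the primes in $\beta$ and by $o(r)$ for all $r\in\delta$. Put $n=m\prod_{s\in\alpha}s$, and assume that $s-1\nmid n$ for all $s\in\alpha\cup\beta$. Let $\sigma$ be a finite set of primes disjoint from $\alpha\cup\beta\cup\delta$, and let $c\ge B(n)+|\sigma|$ be an integer.

Then, for some group $G$ arising from Lemma~\ref{first}, $\Delta=\Delta(G)$ has diameter three and type $(|\alpha|,|\beta|,c,|\delta|)$, with $\alpha_\Delta=\alpha$, $\beta_\Delta=\beta$, $\delta_\Delta=\delta$ and $\sigma\subseteq\gamma_\Delta$. If $2\notin\sigma$, then $|G|$ is odd.

Under Hypothesis~H, if $\sigma=\emptyset$ and $o(r)=m$ for some $r\in\delta$, it suffices that $c\ge\tau(n)$.
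\end{proposition}

\begin{proof}
Let $h$ be the product of the primes in $\alpha\cup\beta$, so that $h\mid n$. As $m\ge5$, Lemma~\ref{zsig} provides a prime $r_0$ with $o(r_0)=m$; we take it in $\delta$ if possible. Since $r_0>m$, it does not divide $h$. Put $\delta_0=\delta\cup\{r_0\}$. For $r\in\delta_0$, let $v_r\ge1$ be the exponent of $r$ in $(-2)^n-1$.

\medskip
{\bf (I)}~~\emph{The choice of $p$.} Fix a set $\Sigma$ of $c$ odd primes outside $\alpha\cup\beta\cup\delta_0\cup\sigma$. Let $\mathcal W$ be a finite set of primes containing $\alpha,\beta,\delta_0,\sigma,\Sigma$, all primes up to $z_0$, and all prime divisors of $(-2)^n-1$. We require that
\begin{enumerate}
\item[(i)] $p$ is a primitive root modulo each $s\in\alpha\cup\beta$;
\item[(ii)] $2p+1\equiv0\pmod{r^{v_r+1}}$ for each $r\in\delta$;
\item[(iii)] if $r_0\notin\delta$, then $p$ is congruent modulo $r_0^{v_{r_0}+1}$ to the unit of order $m$ that reduces to $-1/2$ modulo $r_0$;
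\item[(iv)] $p\equiv1\pmod{\ell^2}$ for each remaining $\ell\in\mathcal W$.
\end{enumerate}
These conditions are met on a reduced residue class modulo some $W$ with $\pi(W)=\mathcal W$. Choose $p$ in this class by Lemma~\ref{sieve}. Then $p\ge5$, and~\eqref{eq:cond} holds by (i) and the assumption $s-1\nmid n$.

We have
$$(-2)^n(p^n-1)\equiv1-(-2)^n\pmod{2p+1}.$$
This has three consequences. First, every common prime divisor of $2p+1$ and $p^n-1$ lies in $\mathcal W$. Second, for $r\in\delta$, the $r$-part of $p^n-1$ is $r^{v_r}$, and it divides $2p+1$. Third, if $r_0\notin\delta$, then $r_0$ divides $2p+1$, while $r_0^{v_{r_0}+1}$ divides $p^n-1$ but not $2p+1$.

\medskip
{\bf (II)}~~\emph{The choice of $Y$.} The primes in (i) and (iv) do not divide $|E|$, the latter because they divide $q-1$. So $\pi(E)\subseteq\delta_0\cup\eta$, where $\eta=\pi(E)\setminus\mathcal W$. As $|E|$ divides $f_n(p)$, we have $|\eta|\le B(n)-4$. Hence
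$$\gamma_0=\{p\}\cup\eta\cup(\delta_0\setminus\delta)\cup\sigma$$
has at most $c$ elements. In the conditional case we use Lemma~\ref{schinzel} instead; then $|\eta|\le\tau(n)-1$ and $\gamma_0=\{p\}\cup\eta$, so again $|\gamma_0|\le c$.

Choose $\Sigma'\subseteq\Sigma$ with $|\Sigma'|=c-|\gamma_0|$. Let $Y\le K^\times$ be generated by the Sylow $r$-subgroups for $r\in\delta_0$, and by the subgroups of order $\ell^2$ for $\ell\in(\sigma\setminus\delta_0)\cup\Sigma'$. Then
$$\pi(X)=\delta_0\cup\eta\cup\sigma\cup\Sigma',$$
and $X$ contains the Sylow $r$-subgroup of $F^\times$ for each $r\in\delta_0$. In particular, $|G|$ is odd if $2\notin\sigma$.

\medskip
{\bf (III)}~~\emph{The graph.} Here $|D|=\gcd(|X|,2p+1)$. For $\ell$ as in (iv) we have $2p+1\equiv3\pmod{\ell^2}$, so $\ell^2\nmid|D|$, and $\ell\nmid|D|$ unless $\ell=3$. Together with (I), this shows that $\pi(X/D)=\pi(X)\setminus\delta$. It also shows that $D$ is the direct product of non-trivial $r$-groups, one for each $r\in\delta_0$, and a subgroup of $Y$ of order $1$ or $3$.

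For $s\in\alpha\cup\beta$, the subgroup of order $s$ of $H$ is generated by $x\mapsto x^{p^{n/s}}$. Let $r\in\delta_0$. By coprimality, this subgroup centralizes the cyclic Sylow $r$-subgroup of $D$ if and only if $p^{n/s}\equiv1\pmod r$. As $-2p\equiv1\pmod r$, this means that $o(r)$ divides $n/s$. That is true for all $r\in\delta_0$ when $s\in\alpha$, since then $m\mid n/s$. It is false for $r=r_0$ when $s\in\beta$. Hence $\pi(H/C)=\beta$.

Proposition~\ref{graph} now gives the result, with $\gamma_\Delta=\gamma_0\cup\Sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem~A and of Theorem~D(b)]
Let $\alpha$ consist of the first $a$ odd primes. Let $m$ be the product of the next $k-a$ primes, and let $\ell$ be the largest of these. Let $\beta$ consist of any $b$ prime divisors of $m$.

There are $2^{k-a-1}\ge d$ divisors of $m$ that are multiples of $\ell$. Select $d$ of them, including $m$. For each selected divisor $e$, choose by Lemma~\ref{zsig} a prime $r$ with $o(r)=e$. These $d$ primes are distinct and exceed $\ell$; let $\delta$ be the set they form.

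The number $n=N_k$ is odd, so it is not divisible by $s-1$ for any odd prime $s$. Apply Proposition~\ref{main} with $\sigma=\emptyset$, using~\eqref{eq:seven} and $\tau(n)=2^k$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Take a prime $\ell>\max(\alpha\cup\beta)$ and apply Proposition~\ref{main} with $n=\ell n_1$. As $\ell\nmid s-1$, we still have $s-1\nmid n$ for $s\in\alpha\cup\beta$. So $c_0=B(n)$ works.

By~\cite[Theorem~5.1(a)]{DHS}, the prime $2$ never lies in $\alpha_\Delta\cup\beta_\Delta$. Conversely, given $\alpha$ and $\beta$ not containing $2$, take $\delta=\{r\}$ for a further prime $r\equiv3\pmod8$. Then $-2$ is a square modulo $r$, so $o(r)$ and $n_1$ are odd, and the hypothesis holds.

Given $\delta$, choose a power $2^j$ dividing none of the numbers $o(r)$, $r\in\delta$. The hypothesis then holds whenever $\alpha$ and $\beta$ consist of primes congruent to $1$ modulo $2^j$.
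\end{proof}

For large $d$ we turn to the second family. In class $9$ the prime divisors of $\Phi_3(p)$ are optional vertices of $\delta_\Delta$, so we can enlarge $\delta_\Delta$ without changing $n$.

\begin{proof}[Proof of Theorem~B]
If $d\le64a$, then $1+\lceil\log_2d\rceil\le7+\lceil\log_2a\rceil$, and Theorem~A applies. Assume $d>64a$.

Let $\nu=9$ and let $m$ be the product of the first $a$ primes greater than $7$. Put $n=9m$ and $h=3m$. Then $n\le N_{a+3}$ and $\tau(n)=3\cdot2^a<\tau(N_{a+3})$, so $B(n)\le7N_{a+3}\le c$ by~\eqref{eq:seven}.

Choose disjoint sets $\Sigma_1$ and $\Sigma_2$ of odd primes not dividing $n$, with $|\Sigma_1|=c$, $|\Sigma_2|=d$, and all members of $\Sigma_2$ congruent to $1$ modulo $3$. Let $W$ be the product of the primes that are at most $z_0$ or lie in $\Sigma_1\cup\Sigma_2$. We require that
\begin{enumerate}
\item[(i)] $p\equiv-1$ modulo each prime divisor of $n$;
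\item[(ii)] $p$ has order $3$ modulo each prime in $\Sigma_2$;
\item[(iii)] $p\equiv1$ modulo each remaining prime divisor of $W$.
\end{enumerate}
(Conditions like (i) and (ii) are also used in~\cite[Lemma~4.1]{DHS}.) Choose such a prime $p$ by Lemma~\ref{sieve}, with $e_0=9$. Then $p>9$, and (i) gives~\eqref{eq:cond} because $n$ is odd.

Each prime divisor of $W$ divides $h$ or $q-1=p^3-1$. So $W$ is coprime to the last two numbers in~\eqref{eq:four}, and
$$\Bigl|\pi\Bigl(\frac{p^n-1}{p^9-1}\Bigr)\Bigr|\le c-4,\qquad|\pi(\Phi_9(p))|\le24+3\log(36\cdot2^a)\le64a<d.$$
The primes of $\Sigma_1$ divide $p-1$, and those of $\Sigma_2$ divide $(q-1)/(p-1)$. In Lemma~\ref{second} we may therefore take $\pi(Y_1)$ to be any subset of $\Sigma_1$, and $\pi(Y_2)$ to be any subset of $\Sigma_2$. Suitable choices give $|\gamma_\Delta|=c$ and $|\delta_\Delta|=d$. The resulting group has odd order.
\end{proof}

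\begin{proof}[Proof of Theorem~D(a)]
Necessity is~\eqref{eq:DHS}. For sufficiency, let $\nu=3$, let $m$ be the product of the first $a$ primes greater than $3$, and put $n=h=3m$. Define $\Sigma_1$, $\Sigma_2$, $W$ and the conditions (i)--(iii) as in the previous proof, but with $|\Sigma_2|=d-1$. Choose $p$ by Lemma~\ref{schinzel}.

The prime divisors of $W$ dividing $\Phi_3(p)$ are those of $\Sigma_2$, so $|\pi(\Phi_3(p))|=d$. The number $(p^n-1)/(p^3-1)$ is coprime to $W$ and is a product of $2^{a+1}-2$ values $\Phi_e(p)$. So it has at most $2^{a+1}-2\le c-1$ prime divisors. Lemma~\ref{second}, with $Y_2=1$ and a suitable $\pi(Y_1)\subseteq\Sigma_1$, gives the type $(a,1,c,d)$.
\end{proof}

\begin{proof}[Proof of Corollary~E]
Let $\Delta$ be the degree graph of a solvable group, of diameter three. By~\cite[Theorem~5.1(c),(d)]{DHS}, $\beta_\Delta$ is completely joined to at least two vertices of $\gamma_\Delta$. So $\Delta$ has a cut-vertex if and only if $|\beta_\Delta|=1$, that is, if and only if it has type $(a,1,c,d)$ for some $a,c,d$. Distinct triples $(a,c,d)$ give non-isomorphic graphs. By~\eqref{eq:DHS} we have $2^a\le c<v$, and the upper bound follows.

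For the lower bound, fix $0<\epsilon<1$ and recall that $\log N_k\sim k\log k$. For $a\le(1-\epsilon)\log v/\log\log v$, the bound $7N_k$ of Theorem~B is at most $v^{1-\epsilon+o(1)}$. For each such $a$, that theorem therefore realizes $(a,1,c,v-a-c-1)$ for $v-o(v)$ values of $c$.
\end{proof}

We close with what is not proved here. The bound in Theorem~B is $N_{a+1}^{1+o(1)}$ as $a\to\infty$, whereas~\eqref{eq:DHS} only excludes $c<2^{a+1}-1$. Theorem~D settles the range in between only conditionally.

The difficulty is arithmetic. Suppose that the type $(a,1,c,1)$ occurs. The proof of~\cite[Theorem~5.1]{DHS} yields a prime power $q$ and an odd integer $n_0\ge N_{a+1}$ such that $(q^{n_0}-1)/(q-1)$ has at most $c$ prime divisors. If $c\le N_{a+1}^{1-\epsilon}$, this number is divisible by a prime power of size at least $q^{n_0^\epsilon/2}$. Any fixed saving in the exponent of $N_{a+1}$ would thus produce such divisors for arbitrarily large $n_0$. We know of no unconditional result of that strength.

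Finally, for $b\ge2$ our bound on $c$ depends on $d$, even under Hypothesis~H. The reason is that, in the first family, every prime of $\delta_\Delta$ divides $(-2)^n-1$.

\end{document}
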